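\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[Dissipative barriers via one Volterra estimate]{Eigenvalue bounds for dissipative barriers from a single Volterra estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stepanenko bounded the location and the number of the eigenvalues of the half-line operator $H_R=-\mathrm d^2/\mathrm dx^2+q+i\gamma\chi_{[0,R]}$, with $q$ integrable and $\gamma>0$.
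We derive all of these bounds from one estimate for the Jost function and one use of Jensen's formula.
For exponentially decaying $q$, the same argument lowers the eigenvalue count from $O(R^3/(\log R)^2)$ to the optimal order $O(R^2/\log R)$.
\end{abstract}

\maketitle

\section{Introduction}

A long absorbing step in the potential of a Schr\"odinger operator creates many complex eigenvalues, and one would like to know where they lie and how many there are.
Fix $\gamma>0$ and a complex-valued $q\in L^1(0,\infty)$, and let
\begin{equation*}
H_R=-\frac{\mathrm d^2}{\mathrm dx^2}+V,\qquad V:=q+i\gamma\chi_{[0,R]}\qquad(R>0),
\end{equation*}
be the Dirichlet operator in $L^2(0,\infty)$, defined by its form on $H^1_0(0,\infty)$.
The step $i\gamma\chi_{[0,R]}$ is the \emph{dissipative barrier} used to avoid spectral pollution in eigenvalue computations \cite{MS,CM}.
The purpose of this note is to give a short proof of the bounds for $H_R$ found by Stepanenko \cite{S}.

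\subsection{Earlier Bounds for the Magnitude and Number of Eigenvalues}

Building on work of Abramov, Aslanyan and Davies \cite{AAD}, Frank, Laptev and Seiringer \cite{FLSe} proved a sharp half-line bound which implies $\sqrt{|\lambda|}\leq\|V\|_{L^1}=O(R)$ for every eigenvalue $\lambda$.
For the number $N(H_R)$ of eigenvalues, a theorem of Korotyaev \cite{K20} yields $O(R^2)$ when $q$ has compact support.
A theorem of Frank, Laptev and Safronov \cite{FLSa} yields $O(R^4)$ when $q$ decays exponentially.

All three estimates were improved in \cite{S}; see Table~\ref{tab}.
There, two Levinson solutions on $[0,R]$ are matched to the decaying solution on $[R,\infty)$, and the resulting characteristic function is compared with the one for $q=0$.
Its zeros are then counted by two separate arguments: Jensen's formula in a disc for compactly supported $q$, and a purpose-built inequality in a half-disc for exponentially decaying $q$.

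Lower bounds for $q=0$ are due to B\"ogli and \v Stampach \cite{BS}, Cuenin \cite{C}, and Golinskii and Stepanenko \cite{GS}.
In particular, \cite[Theorem~4]{C} shows that the orders $R/\log R$ and $R^2/\log R$ cannot be lowered (see \cite[Section~1.2]{S} for the half-line).
Cuenin also notes that, for the pure step, Korotyaev's resonance bound \cite{K16} gives the order $R^2/\log R$ in a disc of radius comparable to $R/\log R$.
We know of no earlier bound of this order for general exponentially decaying $q$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & General bounds & Stepanenko \cite{S} & This note\\
\hline\hline
$\sqrt{|\lambda|}$ & $O(R)$ & $O(R/\log R)$ & $O(R/\log R)$\\
\hline
$N(H_R)$, compact support & $O(R^2)$ & $O(R^2/\log R)$ & $O(R^2/\log R)$\\
\hline
$N(H_R)$, exponential decay & $O(R^4)$ & $O(R^3/(\log R)^2)$ & $O(R^2/\log R)$\\
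\hline
\end{tabular}
\vspace{2mm}
\caption{Orders of growth as $R\to\infty$.}
\label{tab}
\end{table}

\subsection{Summary of Results}

We prove the following four statements, which are Theorems 4, 8 and 10 of \cite{S} with their original constants.
Write $\Gamma_\gamma:=(0,\infty)+i(0,\gamma)$.
\begin{enumerate}[label=(\Alph*)]
\item There is $X=X(q,\gamma)>0$ such that, for all $R>0$, every eigenvalue $\lambda$ of $H_R$ satisfies $|\lambda|<X$ or $\lambda\in\Gamma_\gamma$.
\item For large $R$, every eigenvalue $\lambda\in\Gamma_\gamma$ satisfies $\sqrt{|\lambda-i\gamma|}\leq 5\gamma R/\log R$.
\item For compactly supported $q$ and large $R$,
\[
N(H_R)\leq\frac{11}{\log 2}\,\frac{\gamma R^2}{\log R}.
\]
\item Fix $a>0$ and assume $\int_0^\infty e^{4at}|q(t)|\dd t<\infty$. For large $R$,
\[
N(H_R)\leq 88788\,\frac{\sqrt X+a}{a^2}\,\frac{\gamma^2R^3}{(\log R)^2}.
\]
\end{enumerate}
Theorem~\ref{thm:mag} contains (A) and (B), with $X=36(\sqrt\gamma+\|q\|_{L^1})^2$.
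Theorem~\ref{thm:num} replaces (C) and (D) by the single stronger bound $N(H_R)\leq7\gamma R^2/\log R$.

The idea is to divide the Jost solution by a wave that crosses the edge of the barrier without reflection.
For $\lambda=z^2$, this wave has wavenumber $z$ beyond $R$ and wavenumber $w$ before $R$, where $w$ is the square root of $z^2-i\gamma$ \emph{nearest to} $z$.
In the equation for the quotient, the barrier, whose $L^1$ norm is $\gamma R$, is replaced by a point mass of size $|w-z|\leq\sqrt\gamma$.
Volterra iteration then gives one inequality, Lemma~\ref{lem:key}.
It locates the eigenvalues, and it also supplies both the upper and the lower bound needed in Jensen's formula.
No second solution and no comparison with $q=0$ are required, and the two classes of potentials are treated together.

The tools are classical.
Dividing by an approximate solution to obtain a Volterra equation is the Liouville--Green method \cite[Chapter~6]{O}.
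Counting eigenvalues by continuation below the real axis is the method of \cite{St,FLSa}, and we use Jensen's formula in the same half-plane form as \cite{GS}.
From \cite{S} we keep the plan of feeding the magnitude bound into the count, with a base point at height of order $R/\log R$.
Lemma~\ref{lem:root} is a variant of \cite[Lemma~3]{S}.

\subsection{Notation and Conventions}

Eigenvalues are counted with algebraic multiplicity.
We write $\C_+$ for the open upper half-plane and $t_\pm:=\max\{\pm t,0\}$ for $t\in\R$.
``For large $R$'' means for all $R$ above a threshold depending only on the fixed data $q$ and $\gamma$ (and $a$, in (D)).
For $b\geq0$ we put
\[
Q_b:=\sqrt\gamma+\int_0^\infty e^{2bt}|q(t)|\dd t,\qquad Q:=Q_0<\infty .
\]
Given $z\in\C$, the letter $w$ always denotes a number with
\begin{equation}\label{eq:w}
w^2=z^2-i\gamma,\qquad |w-z|\leq|w+z|.
\end{equation}
If both roots qualify, either may be taken. We use $w$ only in pointwise estimates, so it need not depend continuously on $z$.

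\section{Magnitude Bound}

We first recall the standard facts about the Jost solution \cite{N}; see also \cite{GS}.
Let $b\geq0$ with $Q_b<\infty$, and let $\Im z\geq-b$.
The kernel multiplying $Vh$ in
\begin{equation}\label{eq:jost}
h(x)=1+\int_x^\infty\frac{e^{2iz(t-x)}-1}{2iz}\,V(t)h(t)\dd t\qquad(x\geq0)
\end{equation}
is entire in $z$ and has modulus at most $\kappa_z(t):=e^{2bt}\min\{t,1/|z|\}$.
Whenever $\kappa_zV$ is integrable, and so for every $z\neq0$, iteration produces a solution with
\begin{equation}\label{eq:jost-bound}
|h(x)-1|\leq\exp\Big(\int_x^\infty\kappa_z|V|\dd t\Big)-1 .
\end{equation}
The \emph{Jost solution} $\varphi(x):=e^{izx}h(x)$ solves $-\varphi''+V\varphi=z^2\varphi$, and as $x\to\infty$,
\begin{equation}\label{eq:infty}
e^{-izx}\varphi\to1,\qquad
e^{izx}(\varphi'-iz\varphi)=-\int_x^\infty e^{2izt}Vh\dd t\to0 .
\end{equation}
The \emph{Jost function} $f_R(z):=\varphi(0)$ is analytic in $\C_+$.
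For $z\in\C_+$, the number $z^2$ is an eigenvalue of $H_R$ exactly when $f_R(z)=0$, and its algebraic multiplicity is the order of the zero.
This holds for every integrable potential; see \cite[Theorem~5.4 and Lemma~6.2]{GLMZ} and the introduction of \cite{GS}.

If $z$ is real and $\kappa_zV$ is integrable, then $z^2$ is not an eigenvalue.
Indeed, $\varphi$ and $\varphi'$ are bounded, so the Wronskian of $\varphi$ with an eigenfunction would be a square-integrable constant, hence zero, whereas $\varphi\notin L^2$.
Thus every non-zero eigenvalue is $z^2$ for some zero $z\in\C_+$ of $f_R$.

\begin{lemma}\label{lem:root}
Let $z\neq0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $|w-z|\leq\min\{\sqrt\gamma,\gamma/|z|\}$.
\item If $\Im w<0<\Im z$ and $|z|\geq2\sqrt\gamma$, then $z^2\in\Gamma_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|w-z||w+z|=\gamma$. By \eqref{eq:w}, the second factor is at least $|w-z|$ and at least $\frac12(|w+z|+|w-z|)\geq|z|$.

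(b) By \eqref{eq:w}, $\Re(w\bar z)\geq0$, so $\Re w\Re z\geq-\Im w\Im z>0$.
Hence $\Im(z^2)=2\Re z\Im z$ and $\Im(z^2)-\gamma=2\Re w\Im w$ have opposite signs, that is, $0<\Im(z^2)<\gamma$.
Also $\Im z<|w-z|\leq\sqrt\gamma$, so $\Re(z^2)=|z|^2-2(\Im z)^2>0$.
\end{proof}

The rest of the paper rests on the following estimate.

\begin{lemma}\label{lem:key}
Let $R>0$, and let $b\geq0$ with $Q_b<\infty$. If $z\notin\R$, $\Im z\geq-b$ and $w\neq0$, then
\begin{equation}\label{eq:key}
\big|e^{i(w-z)R}f_R(z)-1\big|\leq e^{2R(\Im w)_-}\big(e^{\ell Q_b}-1\big),
\qquad \ell:=\frac1{|z|}+\frac1{|w|}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
E(x):=\begin{cases}e^{izR+iw(x-R)},&0\leq x\leq R,\\ e^{izx},&x\geq R,\end{cases}
\qquad m:=\frac{\varphi}{E}.
\]
Then $m$ is continuous, $m(\infty)=1$ and $m(0)=e^{i(w-z)R}f_R(z)$.

On each side of $R$, the function $E$ solves the equation for $\varphi$ with $q$ removed.
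So the Wronskian $E\varphi'-E'\varphi=E^2m'$ has derivative $qE^2m$ there.
At $R$ it jumps by $i(w-z)E(R)^2m(R)$, and at infinity it tends to zero by \eqref{eq:infty}.
Therefore, for $s\neq R$,
\[
E(s)^2m'(s)=-\int_{(s,\infty)}E^2m\dd\mu,\qquad \mu:=q(t)\dd t+i(w-z)\delta_R .
\]
Dividing by $E(s)^2$ and integrating over $s>x$ gives
\begin{equation}\label{eq:volterra}
m(x)=1+\int_{(x,\infty)}K(x,t)m(t)\dd\mu(t),\qquad
K(x,t):=\int_x^t\frac{E(t)^2}{E(s)^2}\dd s .
\end{equation}
Fubini's theorem applies because $m$ is bounded and, as $0\neq\Im z\geq-b$, we have $\int_0^t|E(t)/E(s)|^2\dd s=O(e^{2bt})$ as $t\to\infty$.

Let $\rho(t):=\exp\big(2(\Im w)_-\min\{t,R\}+2b(t-R)_+\big)$.
Since $\rho$ is non-decreasing and $|E|^2/\rho$ is non-increasing, $|E(t)/E(s)|^2\leq\rho(t)/\rho(x)$ for $x\leq s\leq t$.
A primitive of $E^{-2}$ is $-E^{-2}/(2iw)$ to the left of $R$ and $-E^{-2}/(2iz)$ to the right.
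Evaluating $K$ on these at most two pieces, we get
\[
|K(x,t)|\leq\ell\,\rho(t)/\rho(x).
\]

Now iterate \eqref{eq:volterra}, starting at $x=0$.
The ratios of $\rho$ telescope, and the measure $e^{2b(t-R)_+}|\mu|$ has mass at most $Q_b$ by Lemma~\ref{lem:root}(a).
Hence the $n$-th term has modulus at most
\[
\ell^n\int_{0<t_1<\dots<t_n}\rho(t_n)\dd|\mu|(t_1)\cdots\mathrm d|\mu|(t_n)
\leq e^{2R(\Im w)_-}\frac{(\ell Q_b)^n}{n!}.
\]
The $n$-th remainder is at most $\sup|m|$ times the same quantity, so it tends to zero.
Summing over $n\geq1$ proves \eqref{eq:key}.
\end{proof}

Take $b=0$ and $|z|\geq6Q$.
Then $|w|\geq|z|-\sqrt\gamma\geq|z|/2$, so $\ell Q\leq3Q/|z|\leq1$.
Since $e^s-1<2s$ for $0<s\leq1$, the lemma gives
\begin{equation}\label{eq:large}
\big|e^{i(w-z)R}f_R(z)-1\big|<\frac{6Q}{|z|}\,e^{2R(\Im w)_-}
\qquad(z\in\C_+,\ |z|\geq6Q).
\end{equation}

\begin{theorem}\label{thm:mag}
\begin{enumerate}[label=\rm(\alph*),wide,labelindent=0pt]
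\item For all $R>0$, every eigenvalue $\lambda$ of $H_R$ with $|\lambda|\geq36Q^2$ belongs to $\Gamma_\gamma$.
\item For large $R$, every eigenvalue $\lambda$ of $H_R$ satisfies
\[
\sqrt{|\lambda|}<r:=\frac{3\gamma R}{\log R}
\qquad\text{and}\qquad
\sqrt{|\lambda-i\gamma|}\leq\frac{5\gamma R}{\log R}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|\lambda|\geq36Q^2$, and write $\lambda=z^2$ with $z\in\C_+$.
As $f_R(z)=0$, \eqref{eq:large} yields
\begin{equation}\label{eq:eig}
1\leq\frac{|z|}{6Q}<e^{2R(\Im w)_-}.
\end{equation}

(a) Inequality \eqref{eq:eig} forces $\Im w<0$, so $\lambda\in\Gamma_\gamma$ by Lemma~\ref{lem:root}(b).

(b) Since $\Im z>0$, we have $(\Im w)_-\leq|w-z|\leq\gamma/|z|$, and \eqref{eq:eig} gives
\[
|z|\log\frac{|z|}{6Q}<2\gamma R .
\]
The left-hand side increases with $|z|\geq6Q$, and at $|z|=r$ it equals $(3+o(1))\gamma R$ as $R\to\infty$.
So $|z|<r$ for large $R$.
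Once $r\geq6Q$, the eigenvalues with $|\lambda|<36Q^2$ obey this bound too, and $\sqrt{|\lambda-i\gamma|}\leq r+\sqrt\gamma\leq\frac76r\leq5\gamma R/\log R$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:eig} has the form of the classical logarithmic resonance-free region for a potential supported in $[0,R]$ (see, for example, \cite{K16}).
Seen from inside the barrier, a large eigenvalue behaves like a resonance at $w$.
\end{remark}

\section{Number of Eigenvalues}

\subsection{Preliminaries}

We use Jensen's formula in the following form.

\begin{lemma}\label{lem:jensen}
Let $g$ be analytic in $\C_+$ and continuous on $\overline{\C}_+\cup\{\infty\}$.
Let $b,y>0$ and $g(iy)\neq0$.
The number $N$ of zeros $\zeta$ of $g$ with $\Im\zeta\geq b$ and $|\zeta|\leq y$, counted with multiplicity, satisfies
\[
\frac{bN}{y}\leq\frac1\pi\int_\R\frac{\log|g(yt)|}{1+t^2}\dd t-\log|g(iy)| .
\]
\end{lemma}

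\begin{proof}
Map $\C_+$ onto the unit disc by $\zeta\mapsto(\zeta-iy)/(\zeta+iy)$.
By Jensen's formula, the right-hand side is at least the sum over all zeros $\zeta\in\C_+$ of
\[
\log\Big|\frac{\zeta+iy}{\zeta-iy}\Big|=\frac12\log\frac{1+s}{1-s}\geq s,
\qquad s:=\frac{2y\Im\zeta}{y^2+|\zeta|^2}\in(0,1).
\]
Each of the $N$ zeros in question has $s\geq b/y$.
\end{proof}

\subsection{Compactly Supported and Exponentially Decaying Potentials}

Both classes are covered by one hypothesis.

\begin{assumption}[Naimark Condition]\label{ass}
The function $e^{4at}q(t)$ is integrable on $(0,\infty)$ for some $a>0$.
\end{assumption}

Fix such an $a$ and put $b:=\min\{a,\sqrt\gamma/2\}$.
Then $Q_b<\infty$ and $te^{2bt}V(t)$ is integrable, so the iteration of \eqref{eq:jost} converges uniformly on $\{\Im z\geq-b\}$, the point $z=0$ included.
Thus $f_R$ is continuous on this half-plane and analytic in its interior, and it tends to $1$ at infinity by \eqref{eq:jost-bound}.
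Moreover, $0$ is not an eigenvalue, so $N(H_R)$ is the number of zeros of $f_R$ in $\C_+$.

\begin{theorem}\label{thm:num}
Under Assumption~\ref{ass}, for large $R$,
\[
N(H_R)\leq\frac{7\gamma R^2}{\log R}.
\]
In particular, {\rm(C)} and {\rm(D)} hold.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:jensen} to $g(\zeta):=f_R(\zeta-ib)$ with $y:=r+b$, where $r=3\gamma R/\log R$.
By Theorem~\ref{thm:mag}(b), for large $R$ the lemma counts $z+ib$ for every zero $z\in\C_+$ of $f_R$.

First we bound $g(iy)=f_R(ir)$ from below.
Let $z=ir$, with $R$ so large that $r\geq12Q$.
Then $\Im w\geq r-\sqrt\gamma>0$, so \eqref{eq:large} and Lemma~\ref{lem:root}(a) give
\begin{equation}\label{eq:lower}
|f_R(ir)|\geq\tfrac12e^{-R|w-z|}\geq\tfrac12e^{-\gamma R/r}=\tfrac12R^{-1/3}.
\end{equation}

Next let $\Im z=-b$.
The square roots of $i\gamma$ have imaginary parts $\pm\sqrt{\gamma/2}$, so factorising $z^2-i\gamma$ shows that $|w|^2\geq\gamma/2-b^2\geq b^2$.
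Hence $\ell\leq2/b$, and \eqref{eq:key} gives
\[
e^{-R(\Im w+b)}|f_R(z)|\leq e^{2R(\Im w)_-}e^{2Q_b/b}.
\]
Since $\Im w+2(\Im w)_-=|\Im w|\leq b+\gamma/|z|$, it follows that
\begin{equation}\label{eq:upper}
\log|f_R(z)|\leq2bR+\frac{\gamma R}{|z|}+\frac{2Q_b}{b}\qquad(\Im z=-b).
\end{equation}

Inserting \eqref{eq:lower} and \eqref{eq:upper} into Lemma~\ref{lem:jensen}, we obtain
\[
\frac{b\,N(H_R)}{y}\leq2bR+\frac{\gamma R}{\pi}\int_\R\frac{\mathrm dt}{|yt-ib|\,(1+t^2)}+O(\log R).
\]
As $R\to\infty$ we have $y\to\infty$, and the integral tends to zero by dominated convergence.
Thus $N(H_R)\leq(2+o(1))Ry=(6+o(1))\gamma R^2/\log R$, which proves the bound.

Statement (C) follows because a compactly supported $q$ satisfies Assumption~\ref{ass} and $7<11/\log2$.
Statement (D) follows because, once $\gamma R/\log R\geq a$, its right-hand side is at least $88788\,\gamma R^2/\log R$, whatever the value of $X$.
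\end{proof}

\begin{remark}
The function whose zeros are counted in \cite[Section~3]{S} is a constant multiple of $e^{-izR}f_R(z)$.
On a half-disc of radius comparable to $r$, the logarithm of its modulus reaches the order $Rr$.
The Jost function itself is bounded in the half-plane, so only the line $\Im z=-b$ contributes, and there \eqref{eq:upper} is $O(R)$.
This accounts for the factor $R/\log R$ gained over (D).
\end{remark}

\end{document}
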